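\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ffi}{\varphi}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Locally Cohen-Macaulay curves of maximal genus}
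\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum genus problem asks for the largest arithmetic genus of a locally
Cohen-Macaulay space curve of degree $d$ that lies on no surface of degree less
than $s$. Beorchia found an upper bound. Sammartano and Schlesinger showed that,
over the complex numbers, it is attained if $d=s$ or $d\geq 2s-1$. We show that it
is attained for all $d\geq s$ and in every characteristic.

We first use a reduction, which removes three planes at a time, to prove that a
general line bundle of Euler characteristic zero on a fat line has no cohomology.
We then take a minimal tetrahedral curve, attach secant lines to it, and factor
out ideals without cohomology. This produces curves of maximal genus in the
missing range. The same construction yields every smaller genus, so for $s\geq3$
it determines all triples formed by the degree, the genus and the initial degree
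of a locally Cohen-Macaulay space curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{B}, Valentina Beorchia took up Halphen's question about the genus of
space curves, allowing the curves to be reducible and non-reduced. She showed that
if a locally Cohen-Macaulay curve in $\PP^3$ has degree $d$ and lies on no surface
of degree less than $s$, then $d\geq s$ and its arithmetic genus is at most
\[
P(d,s)=\begin{cases}
(s-1)d+1-\binom{s+2}{3} & \text{if } s\leq d\leq 2s,\\[4pt]
\binom{d-s}{2}-\binom{s-1}{3} & \text{if } d\geq 2s+1.
\end{cases}
\]
She worked in characteristic zero, and Schlesinger \cite{S} removed this
assumption (see Theorem \ref{bound}). The \emph{maximum genus problem} for locally
Cohen-Macaulay curves is to decide whether this bound is always attained.

Beorchia gave a positive answer for $s\leq4$. Beorchia, Lella and Schlesinger
\cite{BLS} proposed a family of primitive multiple lines for the case $d=s$. They
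conjectured that its general member has the required cohomology, checked this by
computer for $s\leq100$, and showed that the case $d\geq 2s-1$ would follow as
well. Their conjecture was proved by Sammartano and Schlesinger \cite{SS}, who thus
settled the cases $d=s$ and $d\geq2s-1$ over the complex numbers (see Theorem
\ref{known}). As far as we know this is the best result to date. It leaves open
the range
\[
s+1\leq d\leq 2s-2.
\]
In this paper we solve the problem for all $d$ and $s$, over any algebraically
closed field.

Our starting point is the work of Migliore and Nagel \cite{MN} on tetrahedral
curves, that is, unions of fat lines along the edges of a tetrahedron. They use
basic double links to remove one plane at a time from such a curve. The curves at
which this reduction stops have linear resolutions, and their genus is
$(s-1)d+1-\binom{s+2}{3}$, where $s$ is the initial degree
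(\cite{MN}, Theorem 4.2 and Corollary 5.2). This is the expression in Beorchia's
bound. However, the degree of these curves grows quadratically with $s$, and we
need $d\leq 2s-2$. Our plan is to pass to a much thinner subcurve without changing
the cohomology of the ideal sheaf in degree $s-1$. For this we need large ideals in
a fat line that have no cohomology in that degree.

The first main result, Theorem \ref{thm-theta}, supplies such sheaves. It says
that a general line bundle of Euler characteristic zero on a fat line has no
cohomology. We prove it by running the reduction of \cite{MN} for line bundles. A
single step does not preserve the vanishing of the Euler characteristic. After a
suitable degeneration, three steps together do, and what remains is a line bundle
of the same kind on a smaller fat line.

The second main result, Theorem \ref{thm-thin}, realizes these sheaves as ideals
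of multiple lines. This requires the multiplicity of the fat line to be not much
larger than $s/2$, so we use the tetrahedral curve consisting of two skew fat lines
of nearly equal multiplicities. There is enough room to prescribe, in addition,
that $s-2$ given lines are $s$-secants of the resulting curve. Attaching these
lines one by one covers the missing range (Theorem \ref{thm-range}). The solution
of the maximum genus problem is Theorem \ref{thm-main}. As an application we
determine, for each $s\geq3$, all pairs $(d,g)$ that occur for curves of initial
degree $s$ (Corollary \ref{cor-triples}).

Several ingredients come from elsewhere. Primitive multiple lines go back to
B\u{a}nic\u{a} and Forster \cite{BF}. Their use for this problem, and the passage
from $d=s$ to $d\geq 2s-1$ by adding a plane curve, are taken from \cite{BLS}.
Lemma \ref{petri} is a variant of the first order argument of Brill-Noether theory
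(cf.\ \cite{ACGH}, Chapter IV), and specializing conditions into a plane is the
Horace method of Hirschowitz \cite{Hi}. Our proofs do not use the results of
\cite{BLS} or \cite{SS}. The last section lists some questions.

\section{Background}

Let $R=k[x,y,z,w]$, where $k$ is an algebraically closed field of any
characteristic. A \emph{curve} is a closed subscheme of $\PP^3$ of pure dimension
one without embedded points. Its \emph{initial degree} $s(C)$ is the least degree
of a surface containing it. If $C$ has degree $d$ and arithmetic genus $g$, then
\begin{equation}\label{chi}
\chi(\cI_C(s-1))=\binom{s+2}{3}-(s-1)d-1+g.
\end{equation}
Thus, for $s\leq d\leq2s$, we have $\chi(\cI_C(s-1))=g-P(d,s)$.

\begin{theorem}[\cite{B}, \cite{S}]\label{bound}
Let $C$ be a curve of degree $d$ and arithmetic genus $g$ that lies on no surface
of degree less than $s$. Then $d\geq s$ and $g\leq P(d,s)$.
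\end{theorem}

We state the previous result on sharpness for comparison only.

\begin{theorem}[\cite{SS}]\label{known}
If $k=\mathbb C$, the bound of Theorem \ref{bound} is attained for $d=s$ and for
$d\geq 2s-1$.
\end{theorem}

We need one special case of the basic double links of Lazarsfeld and Rao
(\cite{LR}; see also \cite{M}).

\begin{definition}\label{bdl}
Let $C'$ be a curve, let $F\in I_{C'}$ be a form of degree $f$, and let $h$ be a
linear form that does not divide $F$. Then $h\cdot I_{C'}+(F)$ is the saturated
ideal of a curve $C$, called a \emph{basic double link} of $C'$.
\end{definition}

If $H$ is the plane $h=0$, there is an exact sequence
$0\to\cI_{C'}(-1)\to\cI_C\to\cO_H(-f)\to0$. It gives
\begin{equation}\label{bdl-numbers}
\deg C=\deg C'+f,\qquad g(C)=g(C')+\deg C'+\binom{f-1}{2}-1.
\end{equation}

\begin{notation}
Let $L$ be the line $x=y=0$ and let $L'$ be the line $z=w=0$. We write $\fm$ for
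the ideal sheaf of $L$, $\eta$ for its generic point, and $o$ for its point
$x=y=z=0$. Near $o$ we set $w=1$. The \emph{fat lines} $L_n$ and $L'_n$ are defined
by $(x,y)^n$ and $(z,w)^n$.
\end{notation}

Projection from $L'$ gives a finite map $L_n\to L$, through which we regard sheaves
on $L_n$ as $\cO_L$-modules. For instance,
\[
\cO_{L_n}=\bigoplus_{i+j<n}\cO_L(-i-j)\,x^iy^j,
\]
and hence
\begin{equation}\label{chi-fat}
\chi(\cO_{L_n}(c))=\binom{n+1}{2}\left(c+1-\frac{2(n-1)}{3}\right).
\end{equation}
The reduction in \cite{MN}, Proposition 3.1, rests on the basic double link
$(x,y)^n=x\cdot(x,y)^{n-1}+(y^n)$. We use it, and its iterates, in the form
\begin{equation}\label{peel}
x^i\cdot\cO_{L_n}\cong\cO_{L_{n-i}}(-i)\qquad(0\leq i<n).
\end{equation}

\section{Reduction and Line Bundles on a Fat Line}

Let $\Pic^0(L_n)$ be the group of line bundles on $L_n$ whose restriction to $L$ is
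trivial. The open subsets $U=\{w\neq0\}$ and $U'=\{z\neq0\}$ of $L_n$ are
thickenings of affine lines, so line bundles on them are trivial. Thus the members
of $\Pic^0(L_n)$ are the bundles $\cL_\xi$ obtained by gluing $\cO_U$ and
$\cO_{U'}$ by a function $1+\xi$, where $\xi\in\Gamma(U\cap U',\fm\cO_{L_n})$.
Tensoring a coherent sheaf $\cF$ by $\cL_\xi$ does not change the quotients
$\fm^i\cF/\fm^{i+1}\cF$, so it does not change $\chi(\cF)$.

\begin{definition}
For a coherent sheaf $\cF$ on $L_n$ we set
\[
\gamma(\cF)=\min\{h^0(\cF\otimes\cL)\mid\cL\in\Pic^0(L_n)\}.
\]
We say that $\cL$ is \emph{general for} $\cF$ if it attains this minimum.
\end{definition}

The functions $\xi$ lift to any larger fat line, so $\gamma(\cF)$ does not depend
on the choice of $n$. It is unchanged if we tensor $\cF$ by a member of
$\Pic^0(L_n)$ or pull it back by an automorphism of $L_n$.

\begin{lemma}\label{gamma}
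\begin{itemize}
\item[(a)] For any two coherent sheaves on $L_n$ there is a line bundle that is
general for both.
\item[(b)] If $0\to\cF'\to\cF\to\cF''\to0$ is exact, then
$\gamma(\cF)\leq\gamma(\cF')+\gamma(\cF'')$.
\item[(c)] If $\cF_t$, $t\in\Aff^1$, is a flat family of coherent sheaves on $L_n$,
then $\gamma(\cF_t)\leq\gamma(\cF_0)$ for general $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\cL_{\xi_0}$ is general for the first sheaf and $\cL_{\xi_1}$ is
general for the second. By semicontinuity, $\cL_{(1-t)\xi_0+t\xi_1}$ is general for
both when $t$ is general. This proves (a), and (b) follows. For (c), fix $\cL$
general for $\cF_0$ and apply semicontinuity to $\cF_t\otimes\cL$.
\end{proof}

The next lemma lets us put back one copy of $L$ at a time.

\begin{lemma}\label{petri}
Let $\cF'\subset\cF$ be coherent sheaves on $L_n$ such that $\cF/\cF'$ is a line
bundle on $L$ and $\cF'_\eta=\fm\cF_\eta$. If $\gamma(\cF')=0$ and
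$\chi(\cF)\leq0$, then $\gamma(\cF)=0$.
\end{lemma}

\begin{proof}
After tensoring by a line bundle that is general for both sheaves, we may assume
that $h^0(\cF')=0$ and $h^0(\cF)=\gamma(\cF)$. Suppose that $\cF$ has a section
$\sigma\neq0$. Its image in $\cF/\cF'$ is not zero, so $\sigma$ generates
$\cF_\eta$ by Nakayama's lemma. The cokernel of $\sigma:\cO_{L_n}\to\cF$ therefore
has finite support, and
\begin{equation}\label{cup}
H^1(\cO_{L_n})\stackrel{\sigma}{\longrightarrow}H^1(\cF)
\end{equation}
is surjective.

We claim that this map is zero. Since $H^1(\cO_L)=0$, every class in its source is
represented by a cocycle $\xi\in\Gamma(U\cap U',\fm\cO_{L_n})$. The function
$t\mapsto h^0(\cF\otimes\cL_{t\xi})$ is upper semicontinuous and has its minimum at
$t=0$, so it is constant near $0$. By Grauert's theorem (\cite{H}, III.12.9),
$\sigma$ extends to a section of this family near $t=0$. Modulo $t^2$ the extension
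is given by $\sigma+t\sigma_1$ on $U$ and $\sigma+t\sigma_2$ on $U'$, with
\[
\sigma+t\sigma_1=(1+t\xi)(\sigma+t\sigma_2)\quad\text{on }U\cap U'.
\]
Thus $\xi\sigma=\sigma_1-\sigma_2$ is a coboundary, as claimed.

It follows that $H^1(\cF)=0$. Then $\chi(\cF)=h^0(\cF)>0$, a contradiction.
\end{proof}

\begin{definition}
A sheaf $\cG$ on $L_n$ is a \emph{chain of type} $(c_1,\dots,c_m)$ if it has a
filtration $\cG=\cG^1\supset\dots\supset\cG^{m+1}=0$ such that $\cG^i/\cG^{i+1}$ is
a line bundle on $L$ of Euler characteristic $c_i$ and
$\cG^{i+1}_\eta=\fm\cG^i_\eta$ for all $i$.
\end{definition}

\begin{corollary}\label{chain}
Let $\cG$ be a chain of type $(c_1,\dots,c_m)$. If $c_i+\dots+c_m\leq0$ for every
$i$, then $\gamma(\cG)=0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{petri} to $\cG^{i+1}\subset\cG^i$ for $i=m,m-1,\dots,1$.
\end{proof}

Note that the hypothesis holds for a non-increasing sequence with sum zero, and for
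every final segment of such a sequence.

By (\ref{chi-fat}), a line bundle of Euler characteristic zero exists on $L_n$ if
and only if $n=3r+1$, and then its restriction to $L$ is $\cO_L(2r-1)$. Here is our
first main result.

\begin{theorem}\label{thm-theta}
For every $r\geq0$ we have $\gamma(\cO_{L_{3r+1}}(2r-1))=0$. In other words, a
general line bundle of Euler characteristic zero on a fat line has no cohomology.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=0$ the sheaf is $\cO_L(-1)$. Let $r\geq1$ and put
$n=3r+1$. For $t\in\Aff^1$ consider the ideal
\[
J_t=(x^3-tz)+(x^iy^jz^l\mid i+j+3l\geq n)\subset k[x,y,z].
\]
It defines a subscheme of $L_n$ supported at $o$. For every $t$, the monomials
$x^iy^jz^l$ with $i\leq2$ and $i+j+3l<n$ form a basis of $k[x,y,z]/J_t$. Indeed,
this is clear for $t=0$, and for $t\neq0$ the substitution $z=x^3/t$ identifies the
quotient with $k[x,y]/(x,y)^n$. Hence the corresponding ideal sheaves
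$\cJ_t\subset\cO_{L_n}$ form a flat family.

If $t\neq0$, then $\cJ_t$ is generated near $o$ by the non-zero-divisor $x^3-tz$.
So $\cJ_t(2r)$ is a line bundle whose restriction to $L$ is $\cO_L(2r-1)$. By Lemma
\ref{gamma}(c) it is enough to prove that $\gamma(\cJ_0(2r))=0$.

The ideal $\cJ_0$ contains $x^3$, so (\ref{peel}) gives an exact sequence
\[
0\to\cO_{L_{n-3}}(2r-3)\to\cJ_0(2r)\to\cF\to0.
\]
The sheaf on the left has $\gamma=0$ by induction. By Lemma \ref{gamma}(b) the
theorem now follows from the next claim.

\medskip
\noindent{\bf Claim:} $\gamma(\cF)=0$.
\medskip

As an $\cO_L$-module, $\cF$ is the direct sum of line bundles $\cF_{i,j}$, one for
each monomial $x^iy^j$ with $i\leq2$ and $i+j\leq3r$. If $m=i+j$, then $\cF_{i,j}$
consists of the sections of $\cO_L(2r-m)$ that vanish at $o$ to order at least
$\lceil(n-m)/3\rceil$. Therefore
\[
\chi(\cF_{i,j})=f(m),\qquad\text{where}\quad
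f(m)=r+1-m+\left\lfloor\frac{m-1}{3}\right\rfloor.
\]
The function $f$ is non-increasing, $f(0)=f(1)=r$, and $f(m)+f(3r+1-m)=0$. In
particular, $f(1)+\dots+f(3r)=0$.

Let $\cF'\subset\cF$ be the sum of the $\cF_{i,j}$ with $(i,j)\neq(0,0)$. Filtering
by the exponent of $x$, we see that $\cF'$ is an iterated extension of the three
sheaves
\[
\bigoplus_{j\geq1}\cF_{0,j},\qquad\bigoplus_{j\geq0}\cF_{1,j},\qquad
\bigoplus_{j\geq0}\cF_{2,j}.
\]
Each is annihilated by $x$ and is a chain with respect to the exponent of $y$. The
first two have type $(f(1),\dots,f(3r))$ and the third has type
$(f(2),\dots,f(3r))$. Corollary \ref{chain} and Lemma \ref{gamma}(b) give
$\gamma(\cF')=0$. Moreover,
\[
\chi(\cF)=f(0)+0+0-f(1)=0.
\]
Since $\cF_\eta$ is the local ring at $\eta$ of the curve defined by
$(x^3)+(x,y)^n$, and $\cF'_\eta$ is its maximal ideal, Lemma \ref{petri} proves the
claim.
\end{proof}

\begin{example}
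Let $r=1$. The sheaf $\cO_{L_4}(1)$ has four sections $x,y,z,w$, and its first
cohomology is the space of cubics in $x,y$, multiplied by $1/zw$. Take
\[
\xi=\frac{Q}{zw}+\frac{A}{z^2w}+\frac{B}{zw^2},
\]
where $Q$ is a quadric and $A,B$ are cubics in $x,y$. Then
$\cO_{L_4}(1)\otimes\cL_\xi$ has no cohomology as soon as $xQ,yQ,A,B$ are linearly
independent. One may take $Q=xy$, $A=x^3$ and $B=y^3$.
\end{example}

To reach all values of $s$ we need a second residue class modulo three. There the
line bundle has to be modified at finitely many points.

\begin{notation}\label{not-Z}
Let $p\geq2$ and $m\geq0$ be integers with $p\not\equiv1\pmod3$. Put
$c=\lfloor2p/3\rfloor-2$. We define a finite subscheme $Z\subset L_{p-1}$ as
follows.
\begin{itemize}
\item[(i)] If $p=3r+2$, then $Z$ consists of any $m$ distinct points of
$L\setminus\{o\}$.
\item[(ii)] If $p=3r+3$, then $Z$ consists of any $r+1+m$ distinct points of
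$L\setminus\{o\}$, together with the scheme at $o$ defined by
\begin{equation}\label{stair}
(z)+(x^iy^j\mid3i+j\geq3r).
\end{equation}
\end{itemize}
We write $\cJ_Z$ for the ideal sheaf of $Z$ in $L_{p-1}$.
\end{notation}

\begin{corollary}\label{cor-Z}
We have $\gamma(\cJ_Z(c))=0$ and $\chi(\cJ_Z(c))=-m$.
\end{corollary}

\begin{proof}
{\it Case 1}: Let $p=3r+2$. Then $\cJ_Z(c)$ is a subsheaf of colength $m$ in
$\cO_{L_{3r+1}}(2r-1)$, and Theorem \ref{thm-theta} applies.

{\it Case 2}: Let $p=3r+3$, so that $c=2r$. For $t\neq0$ the substitution
$z\mapsto z-x/t$ is an automorphism of $L_{p-1}$ that fixes $L$ pointwise. It turns
(\ref{stair}) into
\[
(x-tz)+(y^jz^l\mid j+3l\geq3r).
\]
These ideals form a flat family over $\Aff^1$. By Lemma \ref{gamma}(c) we may
replace $Z$ by its limit at $t=0$, which lies in the plane $x=0$. Then (\ref{peel})
gives an exact sequence
\[
0\to\cO_{L_{3r+1}}(2r-1)\to\cJ_Z(2r)\to\cG\to0.
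\]
The sheaf on the left has $\gamma=\chi=0$. The sheaf $\cG$ is a chain with one
piece for each $y^j$, $0\leq j\leq3r+1$. This piece consists of the sections of
$\cO_L(2r-j)$ that vanish to order at least $r-\lfloor j/3\rfloor$ at $o$ and, if
$j=0$, also at the other $r+1+m$ points. So $\cG$ has type
\[
(-m,\,f'(1),\dots,f'(3r+1)),\qquad\text{where}\quad
f'(j)=r+1-j+\lfloor j/3\rfloor.
\]
The function $f'$ is non-increasing and $f'(j)+f'(3r+2-j)=0$. Hence
$\chi(\cG)=-m$, and $\gamma(\cG)=0$ by Corollary \ref{chain}. We conclude by Lemma
\ref{gamma}(b).
\end{proof}

\section{Multiple Lines with Prescribed Secants}

We now turn the sheaves of Corollary \ref{cor-Z} into ideals of curves. Throughout
this section $p$ and $s$ are integers with
\[
p\geq2,\qquad s\geq2,\qquad s\geq2p-3,
\]
and we put $e=s+1-\lfloor2p/3\rfloor$.

\begin{definition}
A \emph{transversal} is a line that meets both $L$ and $L'$.
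\end{definition}

A transversal is cut out by a linear form in $x,y$ and a linear form in $z,w$. Thus
transversals correspond to points of $\PP^1\times\PP^1$, and a form that is
bihomogeneous in $(x,y)$ and $(z,w)$ vanishes on a transversal exactly when it
vanishes at the corresponding point. General transversals are pairwise disjoint.

\begin{lemma}\label{general}
Consider at most $s-1$ general points of $\PP^1\times\PP^1$.
\begin{itemize}
\item[(a)] For $1\leq j\leq p-1$ we have $e\geq j$, and the points impose
independent conditions on the forms of bidegree $(j,e-j)$.
\item[(b)] The points lie on a curve $x\alpha+y\beta=0$, where $\alpha$ and $\beta$
are forms of degree $e-1$ in $z,w$ without a common zero.
\end{itemize}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{ineq}
2e-1\geq s-1\qquad\text{and}\qquad p(e-p+2)\geq s-1.
\end{equation}
In each inequality the difference of the two sides increases with $s$, so we may
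set $s=2p-3$. The differences are then $2p-1-2\lfloor2p/3\rfloor$ and
$p\lceil p/3\rceil-2p+4$. Both are positive for $p\geq2$.

The function $(j+1)(e-j+1)$ is concave in $j$. By (\ref{ineq}) it is at least
$s-1$ for $j=1$ and $j=p-1$, hence for all $j$ in between. So $e\geq j$, and the
space of forms of bidegree $(j,e-j)$ has dimension at least $s-1$. This proves (a).

For (b), fix one curve $\Gamma$ of the required kind. It is integral, and the forms
of bidegree $(1,e-1)$ cut out a space of dimension $2e-1\geq s-1$ on it. Hence we
can choose our points on $\Gamma$ so that they impose independent conditions on
these forms. Over the open set of tuples imposing independent conditions, the forms
vanishing at the points make up a vector bundle. Since having no common zero is an
open condition on $(\alpha,\beta)$, the assertion holds for a general tuple.
\end{proof}

For a union $T$ of disjoint transversals, let $\cM_T$ be the kernel of the
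restriction map $\fm/\fm^p\to\cO_{T\cap L_p}$. It is a sheaf on $L_{p-1}$. If $\cK$
is a line bundle on $L_{p-1}$, the \emph{linear part} of a section of
$\cK^{-1}\otimes\fm/\fm^p$ is its image in $\cK^{-1}\otimes\fm/\fm^2$.

\begin{lemma}\label{embed}
Let $T$ be a union of at most $s-1$ disjoint transversals that satisfy (a) and (b)
of Lemma \ref{general}. Let $\cK$ be any line bundle on $L_{p-1}$ whose restriction
to $L$ is $\cO_L(-e)$. Then $H^1(\cK^{-1}\otimes\cM_T)=0$, and
$\cK^{-1}\otimes\cM_T$ has a section whose linear part vanishes nowhere.
\end{lemma}

\begin{proof}
Let $\tau$ be the number of transversals. Each of them meets $L_p$ in a curvilinear
scheme of length $p$. Filter $\cE=\cK^{-1}\otimes\cM_T$ by its intersections with
the sheaves $\cK^{-1}\otimes\fm^j/\fm^p$. The successive quotients $\cE_j$,
$1\leq j\leq p-1$, fit into exact sequences
\[
0\to\cE_j\to\cO_L(e-j)^{j+1}\to k^\tau\to0.
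\]
On global sections the second map evaluates forms of bidegree $(j,e-j)$ at the
$\tau$ points. By (a) we get $H^1(\cE_j)=0$ for all $j$. Hence $H^1(\cE)=0$, and
$H^0(\cE)\to H^0(\cE_1)$ is surjective. Now lift the form given by (b).
\end{proof}

Such a section embeds $\cK$ as the ideal of a primitive multiple line in $L_p$.
Passing from $\cK$ to $\cJ_Z\otimes\cK$ creates embedded points. We remove them
with the following local deformation.

\begin{lemma}\label{local}
Let $\Lambda$ be a local ring of $L\times\Aff^1$, let $t$ be the coordinate on
$\Aff^1$, and let $\zeta$ be a local equation of a point of $L$. For $j\geq1$ put
\[
N=(\zeta b+ta^j)+(a^ib^l\mid i+jl\geq p)\subset\Lambda[a,b].
\]
Then $N$ contains $(a,b)^p$, and $\Lambda[a,b]/N$ is a torsion-free
$\Lambda$-module. It is free of rank $p$ if $t$ or $\zeta$ is a unit. If $\zeta$ is
a unit, then $N=(\zeta b+ta^j)+(a,b)^p$.
\end{lemma}

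\begin{proof}
The first and last assertions are immediate. Give $a$ weight $1$ and $b$ weight
$j$. The quotient is the sum of the components of weight less than $p$ of
$\Lambda[a,b]/(\zeta b+ta^j)$. Write such a weight as $i+jl$ with $0\leq i<j$. The
corresponding component is $a^i$ times the degree $l$ part of
$\Lambda[a^j,b]/(\zeta b+ta^j)$, where now $a^j$ and $b$ have degree one. Since
$\zeta,t$ is a regular sequence or generates the unit ideal, the latter ring is the
Rees algebra of $(\zeta,t)$. So the component is isomorphic to the ideal
$(\zeta,t)^l\subset\Lambda$.
\end{proof}

We are ready for the second main result.

\begin{theorem}\label{thm-thin}
Assume that $p\not\equiv1\pmod3$, and let $m\geq0$. Let $T$ be a union of at most
$s-2$ general transversals. Then there is a curve $C$ of degree $p$ with
$T\cap L_p\subset C\subset L_p$ such that
\[
h^0\big((\cI_C/\fm^p)(s-1)\big)=0\qquad\text{and}\qquad
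\chi\big((\cI_C/\fm^p)(s-1)\big)=-m.
\]
\end{theorem}

\begin{proof}
Choose one more general transversal $T_0$, so that Lemma \ref{embed} applies to
both $T$ and $T\cup T_0$. After a linear change of $x,y$ and of $z,w$ we may assume
that $T_0$ is the line $x=z=0$. Choose $Z$ as in Notation \ref{not-Z}, disjoint
from $T$. Note that $c-(s-1)=-e$. By Corollary \ref{cor-Z} there is a line bundle
$\cK$ on $L_{p-1}$, restricting to $\cO_L(-e)$, such that
\begin{equation}\label{choiceK}
h^0(\cJ_Z\otimes\cK(s-1))=0\qquad\text{and}\qquad\chi(\cJ_Z\otimes\cK(s-1))=-m.
\end{equation}
Let $\ffi$ be a section of $\cK^{-1}\otimes\cM_{T\cup T_0}$ whose linear part
vanishes nowhere. In a local trivialization of $\cK$, we can find $a$ such that $a$
and $\ffi$ generate $\fm/\fm^p$, and then $\cO_{L_p}=\cO_L[a,\ffi]/(a,\ffi)^p$. In
particular, $\ffi:\cK\to\cO_{L_p}$ is injective.

We first describe $Z$ in these coordinates. Call the points of its support
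\emph{marked}. At a marked point fix a trivialization of $\cK$ and a local
parameter $\zeta$ of $L$. If the point is not $o$, choose any $a$ as above and put
$j=p-1$. If the point is $o$, take $\zeta=z$, $a=y$ and $j=3$. This choice of $a$
is allowed: $\ffi$ vanishes on $T_0\cap L_p$ and has non-zero linear part, so
modulo $z$ it is the product of $x$ and a unit. In both cases we have, near the
marked point,
\begin{equation}\label{Zlocal}
\cJ_Z=(\zeta)+(a^i\ffi^l\mid i+jl\geq p-j).
\end{equation}

\medskip
\noindent{\bf Claim:} {\em There are a neighborhood $B$ of $0\in\Aff^1$ and a flat
family of ideals $\cI_t\subset\cM_T$ of $\cO_{L_p}$, $t\in B$, such that
$\cI_0\cong\cJ_Z\otimes\cK$ and such that $\cO_{L_p}/\cI_t$ is a locally free
$\cO_L$-module of rank $p$ for $t\neq0$.}
\medskip

Put $\cE=\cK^{-1}\otimes\cM_T$, and let $D$ be the reduced divisor of marked points
on $L$. Since $H^1(\cE)=0$, the map $H^0(\cE(D))\to\cE(D)|_D$ is surjective. Near
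the marked points we have $\cM_T=\fm/\fm^p$. Hence there is a section $\delta$ of
$\cE(D)$ which near each marked point has the form
\[
\delta=\frac{a^j}{\zeta}+\delta',\qquad\text{with $\delta'$ a regular section of
$\fm/\fm^p$.}
\]
Near a point of $L\times\{0\}$ define a function $b$ and an ideal $\cI$ on
$L_p\times\Aff^1$ by
\[
\begin{array}{lll}
b=\ffi+t\delta, & \cI=(b) & \text{if the point is not marked},\\[3pt]
b=\ffi+t\delta', & \cI=(\zeta b+ta^j)+(a^ib^l\mid i+jl\geq p) & \text{if it is
marked}.
\end{array}
\]
For $t=0$ we have $b=\ffi$. So, after shrinking the neighborhood, the structure
sheaf of $L_p\times\Aff^1$ is $\cO_{L\times\Aff^1}[a,b]/(a,b)^p$ there. Since $L$
is complete, these neighborhoods cover $L\times B$ for some neighborhood $B$ of
$0$. At a marked point we have $\zeta b+ta^j=\zeta(\ffi+t\delta)$. By the last
assertion of Lemma \ref{local}, the local ideals are all generated by
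$\ffi+t\delta$ away from $D\times B$, so they glue to an ideal $\cI$ on
$L_p\times B$.

By Lemma \ref{local} the quotient by $\cI$ is torsion-free over $\cO_{L\times B}$,
hence flat over $B$, and it is locally free of rank $p$ where $t\neq0$. Thus the
fibers $\cI_t$ form a flat family of ideals. They lie in $\cM_T$, because
$\ffi+t\delta$ does and no marked point lies on $T$. Finally, $\cI_0=(\ffi)$ at
the unmarked points. At a marked point we have $a^p=0$, and so
\[
\cI_0=(\zeta\ffi)+(a^i\ffi^l\mid l\geq1,\ i+jl\geq p)=\ffi\cdot\cJ_Z
\]
by (\ref{Zlocal}). This proves the claim.

For $t\neq0$ the ideal $\cI_t$ defines a curve $C$ of degree $p$ with
$T\cap L_p\subset C\subset L_p$. For general $t$ it has the asserted cohomology,
by (\ref{choiceK}) and semicontinuity.
\end{proof}

\section{Curves of Maximal Genus, and an Application}

Let $p\geq1$ and $q\geq0$, and put $X=L_p\cup L'_q$. In the notation of \cite{MN}
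this is the tetrahedral curve $(p,0,0,0,0,q)$. Attaching transversals to it does
not affect the cohomology that concerns us.

\begin{lemma}\label{tetra}
Let $s=p+q$, and let $T$ be a union of $\tau\leq s$ disjoint transversals. Then
$H^i(\cI_{X\cup T}(s-1))=0$ for all $i$, and $X\cup T$ lies on a surface of degree
$s$.
\end{lemma}

\begin{proof}
The ideal of $X$ is $(x,y)^p(z,w)^q$. The tensor product of the resolutions of the
two factors is a linear resolution
\[
0\to R(-s-2)^{pq}\to R(-s-1)^{2pq+s}\to R(-s)^{(p+1)(q+1)}\to I_X\to0
\]
(cf.\ \cite{MN}, Theorem 4.2). The sheaves $\cO_{\PP^3}(-1)$, $\cO_{\PP^3}(-2)$ and
$\cO_{\PP^3}(-3)$ have no cohomology, so neither does $\cI_X(s-1)$. Each
transversal meets $X$ in a scheme of length $p+q=s$. This gives an exact sequence
\[
0\to\cI_{X\cup T}\to\cI_X\to\cO_T(-s)\to0.
\]
The first assertion follows because $\cO_T(-1)$ has no cohomology. The second
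follows from $h^0(\cI_X(s))=(p+1)(q+1)>\tau$.
\end{proof}

\begin{theorem}\label{thm-range}
Let $2\leq s\leq d\leq2s-2$ and $g\leq P(d,s)$. Then there is a curve $C$ of degree
$d$ and arithmetic genus $g$ with $s(C)=s$.
\end{theorem}

\begin{proof}
Write $s=p+q$ according to the following table.
\[
\begin{array}{c|cccccc}
s & 6u & 6u+1 & 6u+2 & 6u+3 & 6u+4 & 6u+5\\ \hline
p & 3u & 3u+2 & 3u+2 & 3u+3 & 3u+2 & 3u+3\\
q & 3u & 3u-1 & 3u & 3u & 3u+2 & 3u+2
\end{array}
\]
Neither $p$ nor $q$ is congruent to $1$ modulo $3$, and $0\leq p-q\leq3$. In
particular, $s\geq2p-3\geq2q-3$. Since $s\geq2$, we have $p\geq2$, and either $q=0$
or $q\geq2$.

Let $T$ be a union of $d-s\leq s-2$ general transversals, and put $m=P(d,s)-g$.
Theorem \ref{thm-thin} gives a curve $C_1\subset L_p$ of degree $p$, containing
$T\cap L_p$, such that $\cK_1=\cI_{C_1}/\cI_{L_p}$ satisfies
\[
h^0(\cK_1(s-1))=0,\qquad\chi(\cK_1(s-1))=-m.
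\]
Applying the same theorem to $L'$, with $0$ in place of $m$, we get a curve
$C_2\subset L'_q$ of degree $q$, containing $T\cap L'_q$, such that
$\cK_2=\cI_{C_2}/\cI_{L'_q}$ has $h^0(\cK_2(s-1))=\chi(\cK_2(s-1))=0$. If $q=0$ we
let $C_2$ be empty and $\cK_2=0$.

Define $C$ by $\cI_C=\cI_{C_1}\cap\cI_{C_2}\cap\cI_T$. It has no embedded points,
and its degree is $p+q+(d-s)=d$. Since
$\cI_{L_p}\subset\cI_{C_1}\subset\cI_T+\cI_{L_p}$, the modular law gives
$(\cI_{C_1}\cap\cI_T)+\cI_{L_p}=\cI_{C_1}$, and so
\[
(\cI_{C_1}\cap\cI_T)/(\cI_{L_p}\cap\cI_T)\cong\cK_1.
\]
The same holds along $L'$. Away from $L\cup L'$ the curves $C$ and $X\cup T$ agree.
Therefore we have an exact sequence
\[
0\to\cI_{X\cup T}\to\cI_C\to\cK_1\oplus\cK_2\to0.
\]
By Lemma \ref{tetra} we obtain $h^0(\cI_C(s-1))=0$ and $\chi(\cI_C(s-1))=-m$. Now
(\ref{chi}) shows that $C$ has genus $g$. Finally, $C$ is contained in $X\cup T$,
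which lies on a surface of degree $s$. So $s(C)=s$.
\end{proof}

\begin{example}
Let $d=14$ and $s=10$, so that $P(d,s)=-93$. Here $p=q=5$ and $e=8$. For $m=0$ the
scheme $Z$ is empty. The curves $C_1$ and $C_2$ are primitive $5$-fold lines whose
structure sheaves are filtered by line bundles of degrees $0,6,12,18,24$, so each
has Euler characteristic $65$. We attach four lines, each meeting $C_1\cup C_2$ in
a scheme of length $10$. This gives $\chi(\cO_C)=130+4(1-10)=94$, as expected.
\end{example}

The remaining degrees are reached by one basic double link, as in \cite{BLS}. This
settles the maximum genus problem.

\begin{theorem}\label{thm-main}
Let $k$ be an algebraically closed field, and let $d\geq s\geq1$. The maximal
arithmetic genus of a locally Cohen-Macaulay curve of degree $d$ in $\PP^3_k$ that
lies on no surface of degree less than $s$ is $P(d,s)$.
\end{theorem}

\begin{proof}
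By Theorem \ref{bound} it suffices to find a curve of degree $d$ and genus $P(d,s)$
with $s(C)=s$. We distinguish three cases.

{\it Case 1}: Let $s=1$. Then any plane curve of degree $d$ will do.

{\it Case 2}: Let $s\geq2$ and $d\leq2s-2$. This is Theorem \ref{thm-range}.

{\it Case 3}: Let $s\geq2$ and $d\geq2s-1$. By the previous cases there is a curve
$C'$ of degree $s-1$ with $s(C')=s-1$ and $g(C')=P(s-1,s-1)$. Put $f=d-s+1\geq s$.
Choose a non-zero form $F\in I_{C'}$ of degree $f$ and a linear form $h$ that does
not divide it. The basic double link $C$ defined by $h\cdot I_{C'}+(F)$ has degree
$d$, and $s(C)=\min\{s,f\}=s$. By (\ref{bdl-numbers}),
\begin{equation}\label{last}
g(C)=g(C')+s-2+\binom{d-s}{2}.
\end{equation}
Since $P(s-1,s-1)+s-2=(s-1)^2-\binom{s+1}{3}=-\binom{s-1}{3}$, we get
\[
g(C)=\binom{d-s}{2}-\binom{s-1}{3}.
\]
This equals $P(d,s)$ also for $d=2s-1$ and $d=2s$, because the two expressions in
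the definition of $P(d,s)$ differ by $(d-2s)(d-2s+1)/2$.
\end{proof}

Our construction also shows that there are no gaps below the maximum.

\begin{corollary}\label{cor-triples}
Let $d,g,s$ be integers with $s\geq3$. There is a locally Cohen-Macaulay curve in
$\PP^3_k$ of degree $d$, arithmetic genus $g$ and initial degree $s$ if and only if
\[
d\geq s\qquad\text{and}\qquad g\leq P(d,s).
\]
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem \ref{bound}. For $d\leq2s-2$ they are
sufficient by Theorem \ref{thm-range}. Let $d\geq2s-1$ and $m=P(d,s)-g$. Since
$s-1\geq2$, Theorem \ref{thm-range} provides a curve $C'$ whose degree and initial
degree are $s-1$ and whose genus is $P(s-1,s-1)-m$. Use this curve in Case 3 above.
By (\ref{last}) the resulting curve has genus $g$.
\end{proof}

\section{Remarks and problems}

We close with two comments on the method and a few questions that it suggests.

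\begin{remark}
It is essential that we use two lines. Theorem \ref{thm-theta} concerns a general
line bundle on a fat line, and Lemma \ref{embed} shows that every line bundle of
the relevant degree can be embedded as an ideal. This depends on the inequality
$e\geq p-1$, which holds when $p$ is close to $s/2$. For a single line one has
$p=s$, and $e$ is only about $p/3$. So our argument does not reprove the conjecture
of \cite{BLS} that is established in \cite{SS}. For $d=s\geq4$ it gives different
curves of maximal genus, namely disjoint unions of two multiple lines whose degrees
differ by at most three.
\end{remark}

\begin{remark}
The curves of Theorem \ref{thm-range} are supported on $d-s+2$ lines at most. If
$g=P(d,s)$, their ideal sheaves have no cohomology in degree $s-1$. Thus the
restriction map $R_{s-1}\to H^0(\cO_C(s-1))$ is an isomorphism, just as it is for
the tetrahedral curve from which we started.
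\end{remark}

\begin{question}
\begin{enumerate}
\item For $s<d<2s-1$, can a curve of genus $P(d,s)$ and initial degree $s$ be
supported on a single line?

\item How many irreducible components does the family of all curves of degree $d$,
genus $P(d,s)$ and initial degree $s$ have? Do the curves constructed here lie in
the same connected component of the Hilbert scheme of locally Cohen-Macaulay curves
as the extremal curves?

\item Does a general line bundle of arbitrary degree on a fat line have at most one
non-zero cohomology group? What happens for fat lines in $\PP^n$?
\end{enumerate}
\end{question}

\end{document}
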